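# Exact bridges for nonlinear stochastic PDEs, and quasi-Gaussianity of the 3D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the law of the stochastic Navier–Stokes equations on $\mathbb T^2$ and $\mathbb T^3$ conditioned on the whole terminal field $X_T=y$. The guided process of Pieper-Sethmacher, van der Meulen and van der Vaart is singular to this bridge. When aimed at the moving target $y-(T-t)F(y)$, where $F$ is the Euler nonlinearity, it becomes equivalent to the bridge, with an explicit likelihood ratio. In 3D these statements concern paths that do not blow up. They imply that the invariant measure of every Markov solution in 3D is equivalent to a Gaussian measure. For general Lipschitz equations we characterize when the uncorrected guide is valid. We also prove the differentiability of the transition density that the bridge equation requires.

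## 1. Introduction and results

Consider
$$dX_t=(AX_t+F(t,X_t))\,dt+B\,dW_t,\qquad X_0=x_0. \tag{1}$$
The *bridge* $P^y$ is the law of $X$ given $X_T=y$. Formally it has the extra drift $BB^*D_x\log p(t,X_t;T,y)$, where $p$ is the unknown transition density. The *guided process* uses instead the explicit density of the equation with $F=0$. The basic question is whether the bridge is a reweighting of the guided process on the whole interval $[0,T]$.

### Previous results

In finite dimensions the answer is yes under mild conditions [3,4]. For constant nondegenerate noise, building the drift into the guide, as in [4,16], affects only efficiency.

In infinite dimensions, Goldys and Maslowski [5] constructed the linear bridge and used it to represent $p$ for bounded drifts in the range of $B$. Pieper-Sethmacher, van der Meulen and van der Vaart [1] derived the bridge equation assuming that $p$ is Fréchet differentiable. They proved equivalence with the guided process on $[0,t]$ for $t<T$, and announced it on $[0,T]$. Their sequel [2] proves this when only finitely many linear functionals of $X_T$ are prescribed. It needs bounded $F$ and a density bound, verified when $B^{-1}F$ is bounded, and it records differentiability as unknown.

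For Navier–Stokes, even the existence of $p$ is delicate. Mattingly and Suidan [7] proved equivalence to the Gaussian law for the hyperviscous 2D equation. Coe, Hairer and Tolomeo [8] proved it for the usual 2D equation. In 3D, Debussche and Romito [9] obtained densities of finite-dimensional functionals. Romito [10] proved that the invariant measures of the Markov solutions of [11] are equivalent to one another.

### Navier–Stokes bridges

Let $d\in\{2,3\}$. All fields on $\mathbb T^d$ are real, divergence free and of mean zero, with Fourier coefficients $v(k)$, $k\in\mathbb Z^d\setminus\{0\}$. Write $\langle u,v\rangle=\sum_k v(k)^*u(k)$, $\Lambda=(-\Delta)^{1/2}$ and $S_t=e^{-t\Lambda^2}$. The Leray projector $\Pi$ has symbol $\Pi_k$. Consider
$$dX_t=(-\Lambda^2X_t+F(X_t))\,dt+B\,dW_t,\qquad F(v)=-\Pi(v\cdot\nabla v),\quad B=\sqrt2\,\Lambda^{1-\alpha}, \tag{2}$$
with $W$ cylindrical and
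$$\alpha>\tfrac{3d}2-1 .$$
This says that the noise is trace class in $L^2$ if $d=2$, and in $H^1$ if $d=3$. The linear equation has invariant measure $\nu=N(0,\Lambda^{-2\alpha})$.

Fix $\rho$ and $a$ with
$$\tfrac d2-1<\rho<\min(1,\alpha-d),\qquad \max(d,\alpha-1)+\rho<a<\alpha .$$
Let $E_a$ be the closure of the trigonometric polynomials under $\|v\|_a=\sup_k|k|^a|v(k)|$. Put $E=E_a$ and $\mathcal C=C([0,T];E)$. Then $\nu(E)=1$. Fix $x_0\in E$.

Throughout, $\tau=T-t$. Put $K_\tau=(2\sinh\tau\Lambda^2)^{-1}$ and $\langle u,v\rangle_\alpha=\langle\Lambda^\alpha u,\Lambda^\alpha v\rangle$. The linear transition density with respect to $\nu$ is Mehler's kernel
$$q_\tau(x,z)=\det(1-S_{2\tau})^{-1/2}\exp\Big(\langle K_\tau x,z\rangle_\alpha-\tfrac12\langle K_\tau S_\tau x,x\rangle_\alpha-\tfrac12\langle K_\tau S_\tau z,z\rangle_\alpha\Big).$$
It is defined for all distributions $x,z$. For $y\in E$ and $c\in\mathbb R$, define the guided equation
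$$dX_t=\big[-\Lambda^2X_t+F(X_t)+2\Lambda^2K_\tau(z_t-S_\tau X_t)\big]dt+B\,dW_t,\qquad z_t=y-c\tau F(y). \tag{3}$$
The construction of [1] is the case $c=0$.

Let $P$ and $G^{y,c}$ be the laws on $\mathcal C$ of (2) and (3), restricted to the event of no blow-up in $E$ on $[0,T]$. They are sub-probability measures, and $P^y$ denotes the conditional law under $P$.

**Theorem 1.**

**(a)** For all $y\in E$ and $c\in\mathbb R$, the measure $G^{y,c}$ is nonzero and carried by $\{X_T=y\}$. If $d=2$, then $P$ and $G^{y,c}$ are probability measures.

**(b)** Take $c=1$ and set
$$\ell_t=\langle F(X_t),K_\tau(z_t-S_\tau X_t)\rangle_\alpha+\langle F(y),K_\tau(X_t-S_\tau z_t)\rangle_\alpha. \tag{4}$$
For $\nu$-a.e. $y$, the integral $\int_0^T|\ell_t|\,dt$ is finite $G^{y,1}$-a.e. Moreover,
$$P=\int\Psi^y\,G^{y,1}\,\nu(dy),\qquad \Psi^y=q_T(x_0,z_0)\exp\int_0^T\ell_t\,dt. \tag{5}$$
Thus $X_T$ has the density $p(y)=\int\Psi^y\,dG^{y,1}$ with respect to $\nu$. This density is positive and finite $\nu$-a.e., and $P^y=\Psi^yG^{y,1}/p(y)$.

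**(c)** For $\nu$-a.e. $y$ and every $c\ne1$, the measures $P^y$ and $G^{y,c}$ are mutually singular.

Let $P_t^\circ(x,\cdot)$ be the law at time $t$ of the strong $H^1$ solution of (2) started at $x$ and killed at blow-up.

**Corollary 2.** Let $d=3$ and $\alpha>7/2$. Then $P^\circ_t(x,\cdot)$ is equivalent to $\nu$ for all $x\in H^1$ and $t>0$. Every probability measure $\mu$ on $H^1$ satisfying $\mu P_t^\circ\le\mu$ for all $t$ is equivalent to $\nu$. This includes the invariant measure of every Markov solution in the sense of [10,11].

The mechanism is as follows. Mode $k$ has memory $|k|^{-2}$, and in that time the large scales shift its phase by about $|k|^{-1}$. These shifts are not square summable when $d\ge2$. The moving target removes them and leaves errors of size $|k|^{-1-\rho}$, which are square summable.

### General Lipschitz equations

Now consider (1) on a separable Hilbert space $H$, in the setting of [1]. The operator $A$ generates a $C_0$-semigroup $S_t$, $B=Q^{1/2}$ is bounded, and $Q_t=\int_0^tS_sQS_s^*\,ds$. We assume:

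- $Q_t$ is injective, $\sup_t\operatorname{tr}Q_t<\infty$, and the stochastic convolution has continuous paths;
- $\Gamma_t=Q_t^{-1/2}S_t$ is bounded for $t>0$;
- $F$ is continuous, and Lipschitz in $x$ uniformly in $t$.

Put $\nu=N(0,Q_\infty)$ and $\nu_T=N(S_Tx_0,Q_T)$. It is standard that $N(S_tx,Q_t)\sim\nu$, that $\Gamma_t$ is Hilbert–Schmidt, and that $\|\Gamma_t\|$ is nonincreasing [5,15]. The function
$$r^y(t,x)=\Gamma_\tau^*Q_\tau^{-1/2}y-\Gamma_\tau^*\Gamma_\tau x$$
has a jointly measurable version that is locally square integrable on $[0,T)$ for $\nu$-a.e. $y$.

Let $P$ be the law of (1) on $C([0,T);H)$, and let $G^y$ be the law after adding the drift $Qr^y(t,X_t)$. For any path $X$, define $D$ and $u$ by the linear system
$$D_t=\int_0^tS_{t-s}\big(F(s,X_s)-Bu_s\big)ds,\qquad u_t=B\Gamma_\tau^*\Gamma_\tau D_t. \tag{6}$$

**Theorem 3.**

**(a)** The following are equivalent.

1. $\operatorname{Law}(X_T)\ll\nu$, and $P^y\ll G^y$ for $\operatorname{Law}(X_T)$-a.e. $y$.
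2. $P$-almost surely, $\int_0^T|u_t|^2dt<\infty$ and $D_t\to0$ as $t\uparrow T$.

**(b)** Suppose that
$$\int_0^T\|\Gamma_t\|\,dt<\infty. \tag{7}$$
Then $\Psi_t^y=\exp\int_0^t\langle F(s,X_s),r^y(s,X_s)\rangle ds$ converges in $\nu_T(dy)G^y$-probability to a limit $\Psi^y\in(0,\infty)$, and $P=\int\Psi^yG^y\,\nu_T(dy)$. For $\nu$-a.e. $y$, the guided process converges to $y$ and $P^y\sim G^y$.

**(c)** Under (7), the transition density has a version with the following property. For $\nu$-a.e. $y$, the function $h(t,x)=p(t,x;T,y)$ is positive and Fréchet differentiable in $x$, and $h$ and $D_xh$ are continuous on $[0,T)\times H$. Under $P^y$, for some cylindrical Wiener process $W^y$, $X$ is a mild solution of
$$dX_t=\big[AX_t+F(t,X_t)+QD_x\log h(t,X_t)\big]dt+B\,dW^y_t,\qquad t<T.$$

**(d)** Let $A$ be the Dirichlet Laplacian on $(0,\pi)$ and $Q=(-A)^{-\beta}$ with $\beta\geq0$. Then (7) holds exactly when $\beta<1$. For every $\beta\ge1$ there is a bounded admissible $F$ with $\operatorname{Law}(X_T)\perp\nu$.

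Parts (b) and (c) settle the two questions left by [1], without boundedness or range conditions on $F$. Part (d) shows that a hypothesis beyond those of [1] is needed even for $p$ to exist.

**What is new.** To my knowledge, Theorem 1, Corollary 2 and Theorem 3(a)–(c) are new, apart from two consequences about one-time laws. In 2D, equivalence to $\nu$ is proved in [8] for the wider range $\alpha>1$. Condition (7) is classical in the study of such laws [6].

Isolating an antisymmetric transport operator in Section 3 follows the idea of the twisted nonlinearity in [8]. The control (6) is related to the time-shifted Girsanov method of [7].

## 2. The guided Navier–Stokes equation

In Sections 2–4 we write $\sigma=T-r$ and regard radial Fourier multipliers as functions of $\lambda=|k|^2$.

For $0\le\varepsilon\le T/4$ put
$$\chi_t=1_{\{t<T-\varepsilon\}},\qquad\theta_t=(\tau-\varepsilon)_+ .$$
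The *cut-off equations* are (2) and (3) with $\chi_tF(X_t)$ in place of $F(X_t)$, and with $z_t=y-c\theta_tF(y)$. The case $\varepsilon=0$ gives the original equations.

The linear part of (3) is $-\Lambda^2\coth(\tau\Lambda^2)$. Its propagator $U_{t,r}=\sinh(\tau\Lambda^2)/\sinh(\sigma\Lambda^2)$ satisfies
$$0\le U_{t,r}\le\min\big(\tau/\sigma,\;e^{-(t-r)\lambda}\big),\qquad|\partial_\lambda U_{t,r}|\le(t-r)e^{-(t-r)\lambda}. \tag{8}$$
The last bound holds because $s\coth s$ is 1-Lipschitz. Differentiating $X_t-S_\tau z_t$ gives the mild form of the cut-off guided equation:
$$X_t=S_\tau z_t+U_{t,0}(x_0-S_Tz_0)+b_t+\int_0^t\chi_rU_{t,r}\big(F(X_r)-cS_\sigma F(y)\big)dr. \tag{9}$$
Here $b_t=\int_0^tU_{t,r}B\,dW_r$ is the Ornstein–Uhlenbeck bridge from $0$ to $0$. Almost surely, its $k$th mode and that of the stochastic convolution are bounded on $[0,T]$ by a random multiple of $|k|^{-\alpha}\sqrt{\log(2+|k|)}$. So both processes belong to $\mathcal C$.

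Let $\|v\|_{\mathbb A}=\sum_k|v(k)|$. Since $a>d$,
$$\|\Pi(u\cdot\nabla v)\|_{a-1}\lesssim\|u\|_{\mathbb A}\|v\|_a+\|u\|_a\|v\|_{\mathbb A}\lesssim\|u\|_a\|v\|_a. \tag{10}$$
Both $S_{t-r}$ and $U_{t,r}$ map $E_{a-1}$ to $E_a$ with norm $\lesssim(t-r)^{-1/2}$. Picard iteration therefore gives unique solutions, which belong to $\mathcal C$ unless their $E$-norm blows up. The set of driving paths without blow-up is open.

We also use truncated equations, in which $F(X_r)$ is replaced by $F(\pi_RX_r)$, with $\pi_R$ the radial retraction onto the $R$-ball of $E$. Their solutions are global. By the singular Gronwall inequality, they converge in $\mathcal C$ as $\varepsilon\to0$ to the solution with $\varepsilon=0$. A truncated and an untruncated solution agree if either stays in the ball.

**Proof of Theorem 1(a).** Since $U_{T,r}=0$, equation (9) gives $X_T=y$.

The support of $b$ consists of all paths in $\mathcal C$ that vanish at $0$ and $T$. Let $\bar X$ be the sum of the terms in (9) that involve neither $X$ nor $b$. For the driving path $b_t=-\int_0^tU_{t,r}F(\bar X_r)dr$, the solution is $\bar X$. By openness, $G^{y,c}\ne0$.

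Let $d=2$. Write $X=V+g$, where $V_t=\int_0^tU_{t,r}F(X_r)dr$. Then $g\in\mathcal C$, so $g$ is bounded in $L^\infty\cap H^1$. Since $\coth\ge1$, in $L^2$ norms,
$$\tfrac12\tfrac d{dt}|V|^2\le-|\nabla V|^2+\|g\|_\infty|\nabla V|\,|V+g| .$$
Thus $V$ is bounded in $L^\infty L^2\cap L^2H^1$.

Agmon's inequality now gives $|F(X)|\lesssim(1+|\Delta V|^{1/2})(1+|\nabla V|)$. Hence $\frac d{dt}|\nabla V|^2\lesssim(1+|\nabla V|^2)^2$, and Gronwall's inequality bounds $X$ in $H^1$. It follows that $F(X)$ is bounded in $H^{-1/4}$, then $V$ in $H^{3/2}$, and then $X$ in $\|\cdot\|_{\mathbb A}$. The first inequality in (10) and the singular Gronwall inequality bound $X$ in $E$. The same proof, with $S_{t-r}$ in place of $U_{t,r}$, applies to (2). ∎

From now until the proof of Theorem 1(c), take $c=1$. Let $P_\varepsilon$ and $G^y_\varepsilon$ be the cut-off laws on $\mathcal C$, and put $G_\varepsilon=\int G_\varepsilon^y\,\nu(dy)$. For a path $X\in\mathcal C$, define $\ell_t^\varepsilon$ by (4) with $y=X_T$ and $z_t=y-\theta_tF(y)$. Set
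$$\Psi_\varepsilon=q_T(x_0,z_0)\exp\int_0^{T-\varepsilon}\ell^\varepsilon_t\,dt .$$

**Lemma 4.** For $\varepsilon>0$ we have $P_\varepsilon=\Psi_\varepsilon G_\varepsilon$.

*Proof.* Fix $y\in E$ and let $X$ solve (2) on $[0,T-\varepsilon]$. Apply Itô's formula to $\log q_\tau(X_t,z_t)$ mode by mode. The coefficients decay exponentially in $k$, so the sums converge. The kernel $q$ solves the linear backward equation, and $\dot z_t=F(y)$. Therefore
$$d\log q_\tau(X_t,z_t)=\langle\beta_t,dW_t\rangle-\tfrac12|\beta_t|^2dt+\ell_t\,dt,\qquad\beta_t=\sqrt2\Lambda^{1+\alpha}K_\tau(z_t-S_\tau X_t),$$
with $\ell_t$ given by (4) for this $y$ and $z_t$.

The drift $B\beta_t$ is the guiding term, and $\beta$ is bounded until $X$ leaves a ball of $E$. Apply Girsanov's theorem up to that exit time and let the radius grow. On $C([0,T-\varepsilon];E)$ we obtain
$$q_\varepsilon(X_{T-\varepsilon},y)\,P_\varepsilon=q_T(x_0,z_0)\,e^{\int_0^{T-\varepsilon}\ell_t\,dt}\,G_\varepsilon^y .$$
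After time $T-\varepsilon$, the process under $G^y_\varepsilon$ is the linear bridge to $y$. Under $P_\varepsilon$ it is the mixture of these bridges with respect to $q_\varepsilon(X_{T-\varepsilon},y)\nu(dy)$. Integrating over $y$ proves the lemma. ∎

## 3. The main estimate

Let $\Omega_R=\{X\in\mathcal C:\sup_t\|X_t\|_a\le R\}$.

**Proposition 5.** There is $\delta>0$ such that, for all $R$, all $0\le\varepsilon\le T/4$ and all $t<T-\varepsilon$,
$$\int_{\Omega_R}|\ell^\varepsilon_t|\,d(P_\varepsilon+G_\varepsilon)\le C_R\,\tau^{\delta-1}.$$

We treat the two measures together, as *case P* and *case G*. Having the bound under both will remove any need for exponential moments.

Write $\xi=O(\mu)$ if $\|\xi1_{\Omega_R}\|_{L^p}\le C_p\mu$ for every $p<\infty$. The constants may depend on $R$, but not on $\varepsilon$, times or frequencies. By the inequalities of Minkowski and Hölder, such bounds can be summed, integrated and multiplied. No independence or adaptedness is needed for this.

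For $t\le T/2$, the function $\ell_t^\varepsilon$ is bounded on $\Omega_R$. So fix $t\in[T/2,T-\varepsilon)$, and put $\theta=\theta_t\le\tau$, $Y=X_T$ and
$$\mathsf x_r=\Lambda^\alpha X_r,\quad N_r=\Lambda^\alpha F(X_r),\quad\mathsf x=\mathsf x_t,\quad\mathsf y=\mathsf x_T,\quad\mathsf z=\mathsf y-\theta N_T,\quad\eta=\mathsf x-S_\tau\mathsf z .$$
In these variables,
$$\ell_t^\varepsilon=\langle N_t,K_\tau(\mathsf z-S_\tau\mathsf x)\rangle+\langle N_T,K_\tau\eta\rangle. \tag{11}$$

### Step 1. The transport part of the nonlinearity

For a field $v$, define operators $M_v$ and $L_v$ by their Fourier matrices. For $m=k-l\neq0$ and $e\perp l$, set
$$M_v(k,l)e=-i\,\iota(m,l)\frac{|k|^\alpha}{|l|^\alpha}\Pi_k\big[(v(m)\cdot k)e+(e\cdot k)v(m)\big],$$
$$L_v(k,l)=-i\,1_{\{2|m|\le\min(|k|,|l|)\}}\,(v(m)\cdot k)\,\Pi_k\Pi_l .$$
Here $\iota$ equals $1$, $\frac12$ or $0$ according as $|m|<|l|$, $|m|=|l|$ or $|m|>|l|$. The diagonal entries are zero.

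Symmetrizing the convolution gives $\Lambda^\alpha F(v)=M_v\Lambda^\alpha v$. Since $v(m)\cdot k=v(m)\cdot l$, the operator $L_v$ is antisymmetric:
$$L_v(k,l)^*=-L_v(l,k). \tag{12}$$
On the support of $L_v$ we have $\frac23\le|k|/|l|\le\frac32$.

With $w(k,l)=(|k|/|l|)^\alpha1_{\{|k|\le2|l|\}}$, we have
$$\begin{aligned}|M_v(k,l)|+|L_v(k,l)|&\lesssim w(k,l)\,|k|\,|v(m)|,\\ |(M_v-L_v)(k,l)|&\lesssim w(k,l)\,|k|^{1-\rho}|m|^\rho|v(m)|.\end{aligned} \tag{13}$$
The first bound is immediate. For the second, on the support of $L_v$ use $e\cdot k=e\cdot m$ and $\big||k|^\alpha|l|^{-\alpha}-1\big|\lesssim|m|/|k|$. Off that support, $|k|\le3|m|$.

Put $L=L_Y$. On $\Omega_R$ we have $|X_r(m)|\le R|m|^{-a}$, and $\sum_m|m|^{\rho-a}<\infty$.

### Step 2. First bounds

In case P, extend $W$ to negative times and let $Z_r=\sqrt2\Lambda\int_{-\infty}^rS_{r-s}\,dW_s$. Then
$$\mathsf x_r=Z_r+S_r(\mathsf x_0-Z_0)+\int_0^r\chi_sS_{r-s}N_s\,ds. \tag{14}$$
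In case G, $\mathsf y$ is a white noise independent of $W$. Put $\mathsf b_r=\Lambda^\alpha b_r$ and $Z_r=S_\sigma\mathsf y+\mathsf b_r$.

In both cases, for $r\in[T/4,T]$,
$$Z_r(k)=O(1),\qquad(\mathsf x_r-Z_r)(k)=O(|k|^{-\rho}),\qquad(X_r-Y)(k)=O(\sigma^{\rho/2}|k|^{\rho-a}). \tag{15}$$
The first bound is Gaussian. The second follows from (14), or from (8) and (9), because (10) gives $|N_s(k)|\lesssim|k|^{\alpha-a+1}\le|k|^{2-\rho}$ on $\Omega_R$.

For the third bound in case P, write
$$Y-X_r=(S_\sigma-1)X_r+\int_r^TS_{T-s}\big(\chi_sF(X_s)\,ds+B\,dW_s\big).$$
Each term is $O(|k|^{-a}\min(1,\sqrt{\sigma\lambda}))$. In case G, use (9) together with the following consequences of (8):
$$\mathsf b_r(k)=O\big(\min(1,\sqrt{\sigma\lambda})\big),\qquad U_{r,0}\le\frac\sigma T,\qquad\int_0^rU_{r,s}\,ds\le\min\Big(\frac1\lambda,\sigma\log\frac T\sigma\Big)\lesssim\frac{\sigma^{\rho/2}}{|k|}.$$

Now decompose
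$$N_r=LZ_r+(M_{X_r}-L_{X_r})\mathsf x_r+L_{X_r-Y}\mathsf x_r+L(\mathsf x_r-Z_r).$$
By (13) and (15), for $r\in[T/4,T]$,
$$N_r(k)=(LZ_r)(k)+O\big(|k|^{1-\rho}+|k|\sigma^{\rho/2}\big). \tag{16}$$
In particular, $N_r(k)=O(|k|)$.

### Step 3. A first-order expansion

Let $\omega_k=1+\tau|k|^2$. An *expansion* of a random field $f$ is a decomposition $f=f^0+Lf^1+f^2$ with
$$f^0(k)=O(1),\qquad f^1(k)=O(|k|^{-2}\omega_k),\qquad f^2(k)=O(|k|^{-1-\rho}\omega_k).$$
We require $f^0$ and $f^1$ to be centred Gaussian fields built by real radial multipliers from $W$, and also from $\mathsf y$ in case G. Two such Gaussian fields satisfy
$$\mathbb E[u(k)v(l)^*]=\delta_{kl}\operatorname{cov}(u,v)(k)\,\Pi_k$$
for a real scalar $\operatorname{cov}(u,v)=\operatorname{cov}(v,u)$.

Call a pair $(f,g)$ *balanced* if
$$\operatorname{cov}(f^1,g^0)=\operatorname{cov}(f^0,g^1)=:\gamma\qquad\text{and}\qquad|\gamma|+\lambda|\partial_\lambda\gamma|\lesssim\lambda^{-1}+\tau .$$

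**Lemma 6.** The fields $\mathsf x,\mathsf y,\mathsf z,\eta$ have expansions. Every pair from $\{\mathsf x,\mathsf z,\eta\}$ is balanced. The pair $(\mathsf y,\eta)$ is also balanced, and $\operatorname{cov}(\mathsf y^0,\eta^0)=0$.

*Proof.* Let $\phi$ be either $S_s$, or $U_{t,r}$ with $s=t-r$. By (8), on the support of $L$,
$$|\phi(k)-\phi(l)|\lesssim(|m|/|k|)\,e^{-s|k|^2/4}.$$
So if $u(k)=O(\mu_k)$, where $\mu_k=1$ or $\mu_k=|k|^{-2}\omega_k$, the commutator satisfies
$$([\phi,L]u)(k)=O\big(|k|^{1-\rho}e^{-s\lambda/4}\mu_k\big). \tag{17}$$
In particular, an expansion of $f$ gives one of $S_\tau f$, with Gaussian parts $S_\tau f^0$ and $S_\tau f^1$. Balance is preserved by linear combinations in either member, and by applying $S_\tau$ to either member.

By (16) at $r=T$, an expansion of $\mathsf y$ with $\mathsf y^0=Z_T$ gives one of $\mathsf z$, with
$$\mathsf z^0=\mathsf y^0,\qquad\mathsf z^1=\mathsf y^1-\theta\mathsf y^0. \tag{18}$$

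We now insert (16) into the mild equations and move $L$ to the left using (17). The errors are admissible because
$$\int_0^\infty e^{-s\lambda/4}\big(|k|^{1-\rho}+|k|(\tau+s)^{\rho/2}\big)ds\lesssim|k|^{-1-\rho}\omega_k .$$
Since $t\ge T/2$, the initial data and the times $r<T/4$ contribute terms that are exponentially small in $k$.

*Case P.* From (14) we obtain
$$\mathsf x^0=Z_t,\quad\mathsf x^1=\int_{-\infty}^tS_{t-r}Z_r\,dr,\qquad\mathsf y^0=Z_T,\quad\mathsf y^1=\int_{-\infty}^{T-\varepsilon}S_{T-r}Z_r\,dr .$$
Since $\operatorname{cov}(Z_r,Z_s)=e^{-|r-s|\lambda}$,
$$\operatorname{cov}(\mathsf x^1,\mathsf x^0)=\frac1{2\lambda},\qquad\operatorname{cov}(\mathsf z^1,\mathsf z^0)=\frac{e^{-2\varepsilon\lambda}}{2\lambda}-\theta,\qquad\operatorname{cov}(\mathsf x^1,\mathsf z^0)=\frac{e^{-\tau\lambda}}{2\lambda},$$
and
$$\operatorname{cov}(\mathsf x^0,\mathsf z^1)=\Big(\frac{e^{-\tau\lambda}}{2\lambda}+\theta e^{-\tau\lambda}\Big)-\theta e^{-\tau\lambda}=\frac{e^{-\tau\lambda}}{2\lambda}.$$
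This cancellation is where $c=1$ is used. All pairs from $\{\mathsf x,\mathsf z\}$ are therefore balanced, and we may add $\eta=\mathsf x-S_\tau\mathsf z$. Also $\operatorname{cov}(\mathsf y^0,\eta^0)=\operatorname{cov}(Z_T,Z_t-S_\tau Z_T)=0$.

*Case G.* Here $\mathsf y^0=\mathsf y$ and $\mathsf y^1=0$. By (16) and (17),
$$(N_r-S_\sigma N_T)(k)=(L\mathsf b_r)(k)+O\big(|k|^{1-\rho}+|k|\sigma^{\rho/2}\big).$$
Thus (9) with $c=1$ gives
$$\eta^0=\mathsf b_t,\qquad\eta^1=\int_0^tU_{t,r}\mathsf b_r\,dr=\sqrt2\Lambda\int_0^t(t-s)U_{t,s}\,dW_s .$$
Both are independent of $\mathsf z^0$ and $\mathsf z^1$. The remaining covariances are
$$\operatorname{cov}(\mathsf z^1,\mathsf z^0)=-\theta,\qquad\operatorname{cov}(\eta^1,\eta^0)=2\lambda\int_0^t(t-s)U_{t,s}^2\,ds .$$
They obey the required bounds by (8). So all pairs from $\{\mathsf z,\eta\}$ are balanced, and we may add $\mathsf x=S_\tau\mathsf z+\eta$.

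In both cases, (18) and $\operatorname{cov}(\mathsf y^0,\eta^0)=0$ transfer balance from $(\mathsf z,\eta)$ to $(\mathsf y,\eta)$. ∎

### Step 4. Cancellation in quadratic forms

Put $\kappa=1+\rho-d/2>0$. For $n\ge1$,
$$\sum_{|k|\ge n/2}|k|^{-2-2\rho}\lesssim n^{-2\kappa}. \tag{19}$$

**Lemma 7.** Let $(f,g)$ be balanced and $m\in\mathbb Z^d$. Suppose that $m\ne0$ or $\operatorname{cov}(f^0,g^0)=0$. Write $l=k-m$, and let $A_k$ be deterministic matrices with
$$|A_k|\le|k|^{-1-\rho}\,\omega_k^{-1}\omega_l^{-1}\,1_{\{n/2\le|k|\le3|l|\}}. \tag{20}$$
Then $\sum_kg(k)^*A_kf(l)=O(n^{-\kappa})$, uniformly in $m$.

*Proof.* We use one consequence of Wick's formula. Let $u,v$ be Gaussian fields as in Step 3, with coefficients $O(1)$, and let $m',m''$ be fixed shifts. For deterministic matrices $C_k$, the sum $\sum_kv(k-m')^*C_ku(k-m'')$ has variance $\lesssim\sum_k|C_k|^2$, since each summand is correlated with at most two summands. By hypercontractivity, the sum differs from its mean by $O((\sum_k|C_k|^2)^{1/2})$.

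Now expand $f$ and $g$, noting that $(Lf^1)(l)=O(|l|^{-1}\omega_l)$.

*Remainders.* The terms containing $f^2$ or $g^2$, and the term containing both $Lf^1$ and $Lg^1$, have summands $O(|k|^{-2-2\rho})$. Apply (19).

*Zeroth order.* The term containing $f^0$ and $g^0$ has mean zero. It is $O(n^{-\kappa})$ by the Wick bound and (19).

*First order.* The two remaining terms are linear in $Y$. Their sum has the form $\sum_{j\ne0}\sum_{i=1}^dY_i(j)\mathcal Q_{j,i}$. Each $\mathcal Q_{j,i}$ is a sum of two Gaussian forms of the type above, with normalized coefficients $\lesssim|k|^{-1-\rho}1_{\{|k|\ge n/2\}}$. Since $|Y(j)|\le R|j|^{-a}$, replacing every $\mathcal Q_{j,i}$ by its mean costs $O(n^{-\kappa})$.

By (12) and balance, what remains is
$$\sum_k\big(\gamma(k)-\gamma(l)\big)\operatorname{tr}\big(A_kL(l,k)\big).$$
This vanishes if $m=0$. Otherwise, on the support of $L$ we have $|\gamma(k)-\gamma(l)|\lesssim(|m|/|k|)^\rho|k|^{-2}\omega_k$ and $|L(l,k)|\lesssim|k||m|^{-a}$. The summands are again $O(|k|^{-2-2\rho})$. ∎

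### Step 5. Proof of Proposition 5

Let $\psi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Split $\tau\ell_t^\varepsilon=I_{\rm low}+I_{\rm high}$ by inserting $1-\psi(\Lambda/n)$ and $\psi(\Lambda/n)$ in (11).

*Low frequencies.* By (15) and (16), the $k$th coefficients of $\mathsf z-S_\tau\mathsf x$ and $\eta$ are $O(|k|\tau^{\rho/2})$. Also $\tau K_\tau\le|k|^{-2}$ and $N_r(k)=O(|k|)$. Hence $I_{\rm low}=O(n^d\tau^{\rho/2})$.

*High frequencies.* Put $\phi_1=\tau K_\tau\psi(\Lambda/n)$ and $\phi_2=S_\tau\phi_1$. These multipliers satisfy
$$|\phi_i|+\lambda|\partial_\lambda\phi_i|\lesssim\lambda^{-1}e^{-\tau\lambda/2}1_{\{|k|\ge n\}}. \tag{21}$$
Use $N_t=M_{X_t}\mathsf x$, $N_T=M_Y\mathsf y$ and $\mathsf y=\mathsf z+\theta M_Y\mathsf y$. By (12), the leading terms combine into commutators:
$$\begin{aligned}I_{\rm high}={}&\langle[\phi_1,L]\mathsf x,\mathsf z\rangle-\tfrac12\langle[\phi_2,L]\mathsf x,\mathsf x\rangle-\tfrac12\langle[\phi_2,L]\mathsf z,\mathsf z\rangle\\&+\langle(M_{X_t}-L_{X_t})\mathsf x,\phi_1\mathsf z-\phi_2\mathsf x\rangle+\langle(M_Y-L)\mathsf y,\phi_1\eta\rangle\\&+\langle L_{X_t-Y}\mathsf x,\phi_1\mathsf z-\phi_2\mathsf x\rangle\\&+\theta\langle LM_Y\mathsf y,\phi_1\eta\rangle .\end{aligned}$$
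Expand each operator in the Fourier coefficients of its velocity field, and take the following random scalars outside the sum over $k$.

- In the first two lines, take out the components of $|m|^\rho Y(m)$ or $|m|^\rho X_t(m)$. These are $O(|m|^{\rho-a})$.
- In the third line, take out the components of $\tau^{-\rho/2}(X_t-Y)(m)$. These are $O(|m|^{\rho-a})$ by (15).
- In the fourth line, take out products of components of $Y(m_1)$ and $Y(m_2)$, where $m=m_1+m_2$. These are $O(|m_1|^{-a}|m_2|^{-a})$.

All these bounds are summable. By (13) and (21), the deterministic matrices that remain are bounded by a constant times
$$|k|^{-1-\rho}\,e^{-\tau|k|^2/5}\,(|k|/|l|)^\alpha\,1_{\{n/2\le|k|\le3|l|\}}.$$
In the first line the gain comes from the difference $\phi_i(k)-\phi_i(l)$. In the third and fourth lines, the exponential in (21) absorbs $(\tau|k|^2)^{\rho/2}$ and $\tau|k|^2$ respectively.

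Since $\alpha>2$, we have $(|k|/|l|)^\alpha\lesssim\omega_k/\omega_l$ when $|k|\le3|l|$. So (20) holds up to a constant. The shift $m$ can vanish only in the fourth line, where the pair is $(\mathsf y,\eta)$. Lemmas 6 and 7 therefore give $I_{\rm high}=O(n^{-\kappa})$.

Taking $n=(T/\tau)^{\rho/12}$ proves the proposition with $\delta=\kappa\rho/12$. ∎

## 4. Proofs of Theorem 1(b), (c) and Corollary 2

**Proof of Theorem 1(b).** Proposition 5 with $\varepsilon=0$ gives $\int_0^T|\ell_t|dt<\infty$, $G_0$-a.e.

Let $\Phi\ge0$ be bounded and continuous on $\mathcal C$, and zero outside the open ball of radius $R$. Realize the truncated guided solutions $\widetilde X^\varepsilon$ with the same $y\sim\nu$ and the same $W$. Then $\widetilde X^\varepsilon\to\widetilde X^0$ in $\mathcal C$ almost surely. Put $\Theta_\varepsilon=(\Phi\Psi_\varepsilon)(\widetilde X^\varepsilon)$. By Lemma 4,
$$\mathbb E\Theta_\varepsilon=\int\Phi\,dP_\varepsilon\longrightarrow\int\Phi\,dP .$$
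The limit follows from the convergence of the truncated unguided solutions.

For fixed $s>0$, the quantity $\log q_T(x_0,z_0)+\int_0^{T-s}\ell^\varepsilon_t\,dt$, evaluated at $\widetilde X^\varepsilon$, converges almost surely to its value at $\varepsilon=0$. By case G of Proposition 5, the rest of the time integral has $L^1$ norm $\lesssim s^\delta$ on $\Omega_R$, uniformly in $\varepsilon$.

Where $\Phi(\widetilde X^0)>0$, the paths $\widetilde X^\varepsilon$ eventually lie in $\Omega_R$, so $\Theta_\varepsilon\to\Theta_0$ in probability there. Elsewhere $\Phi(\widetilde X^\varepsilon)\to0$, and the variables $\Psi_\varepsilon1_{\Omega_R}$ are tight. Thus $\Theta_\varepsilon\to\Theta_0$ in probability.

By Lemma 4 and case P of Proposition 5, for $M\geq2$,
$$\mathbb E[\Theta_\varepsilon;\Psi_\varepsilon>M]\le\|\Phi\|_\infty\,P_\varepsilon(\Omega_R\cap\{\Psi_\varepsilon>M\})\le\frac{C}{\log M}.$$
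So the family $(\Theta_\varepsilon)$ is uniformly integrable, and $\int\Phi\,dP=\int\Phi\Psi_0\,dG_0$. This proves (5). The remaining claims follow from part (a). ∎

**Proof of Theorem 1(c).** The drift of (3) with parameter $c$ exceeds the drift with parameter $1$ by $B\beta_t$, where
$$\beta_t=\sqrt2(1-c)\,\tau\Lambda^{1+\alpha}K_\tau F(y)$$
is deterministic. Since $\int_0^T\tau^2K_\tau^2\,d\tau\asymp|k|^{-6}$,
$$\int_0^T|\beta_t|^2dt\asymp(1-c)^2\sum_k|k|^{2\alpha-4}|F(y)(k)|^2. \tag{22}$$

We show that this series diverges for $\nu$-a.e. $y$. In
$$F(y)(k)=-i\Pi_k\sum_{m+l=k}(y(m)\cdot k)\,y(l),$$
distinct unordered pairs $\{m,l\}$ give orthogonal terms in $L^2(\nu)$. Choose a unit coordinate vector $m$ with $|\Pi_mk|\ge|k|/\sqrt2$. For large $k$, the term $(y(m)\cdot k)\Pi_ky(l)$ has $L^2(\nu)$ norm $\gtrsim|k|^{1-\alpha}$. Its partner $(y(l)\cdot m)\Pi_ky(m)$ has norm $\lesssim|k|^{-\alpha}$.

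So for large $k$, the $k$th term of the series has mean $\gtrsim|k|^{-2}$. Since $d\ge2$, the partial sums $\Sigma_n$ satisfy $\mathbb E\Sigma_n\to\infty$. They are Gaussian polynomials of degree four, so the Carbery–Wright inequality [12] gives
$$\nu(\Sigma_n\le M)\le C(M/\mathbb E\Sigma_n)^{1/4}\to0 .$$
This proves divergence almost everywhere.

Fix such a $y$ and any $c\ne1$. From a path $X$, reconstruct the noise $\widehat W$ using (3) with parameter $1$. By the strong law for Brownian motion,
$$\frac{\int_0^t\langle\beta_s,d\widehat W_s\rangle}{\int_0^t|\beta_s|^2ds}$$
tends, as $t\uparrow T$, to $0$ under $G^{y,1}$ and to $1$ under $G^{y,c}$. These measures are therefore singular, and $P^y\sim G^{y,1}$ by part (b). ∎

**Proof of Corollary 2.** We first check that a strong $H^1$ solution is continuous in $E$ at positive times before blow-up. The stochastic convolution $Z$ is continuous in $E$ and in $H^s$ for all $s<\alpha-3/2$. By standard parabolic smoothing, $X$ is continuous at positive times in these spaces $H^s$.

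They are algebras for $s>3/2$, so $X-Z$ is continuous in $H^{s}$ for all $s<\alpha-1/2$. Since $\alpha-1/2>3$, the process $X$ is continuous in $E_{a'}$ for some $a'$ with $\max(3,a-1)<a'<a$. One application of (10) with exponent $a'$ gives continuity in $E$.

Thus blow-up in $H^1$ and in $E$ coincide for initial data in $E$. Theorem 1(b), with the Markov property at a small positive time, gives $P^\circ_t(x,\cdot)\sim\nu$ for all $x\in H^1$.

If $\mu P^\circ_t\le\mu$, then $\nu\ll\mu$. Moreover, $\mu-\mu P_t^\circ$ is a nonnegative measure whose mass tends to $0$ as $t\to0$, by local existence. Hence $\mu\ll\nu$.

Finally, our noise satisfies assumption [A4] of [10], with $\alpha_0=\alpha/2-5/4$. Under it, each Markov solution has a unique invariant measure, carried by $H^1$ [10, Corollary 3.2]. Solutions started in $H^1$ agree with the strong solution until blow-up [10, Appendix]. These two facts give $\mu P_t^\circ\le\mu$. ∎

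## 5. Proof of Theorem 3

We now use the notation of Theorem 3.

### 5.1. A control lemma

For $s\le t<T$, let $J_{t,s}$ be the contraction extending $Q_{T-t}^{1/2}Q_{T-s}^{-1/2}$. Put $V_{t,s}=B\Gamma_{T-t}^*J_{t,s}$. If $e=Q_{T-s}^{1/2}e'$, then $V_{r,s}e=BS_{T-r}^*e'$. By density, for all $e\in H$,
$$|J_{t,s}e|^2+\int_s^t|V_{r,s}e|^2dr=|e|^2,\qquad Q_{T-t}^{1/2}J_{t,s}e+\int_s^tS_{T-r}BV_{r,s}e\,dr=Q_{T-s}^{1/2}e. \tag{23}$$
Also $J_{t,r}J_{r,s}=J_{t,s}$, and $J_{t,s}\to0$ strongly as $t\uparrow T$.

**Lemma 8.** Let $f$ be locally bounded on $[s,T)$, and let
$$D_t=S_{t-s}v+\int_s^tS_{t-r}(f_r-Bu_r)\,dr,\qquad\zeta_t=\Gamma_\tau D_t,\qquad u_t=B\Gamma_\tau^*\zeta_t .$$
Then
$$\zeta_t=J_{t,s}\Gamma_{T-s}v+\int_s^tJ_{t,r}\Gamma_{T-r}f_r\,dr, \tag{24}$$
$$|\zeta_t|^2+\int_s^t|u_r|^2dr=|\zeta_s|^2+2\int_s^t\langle\zeta_r,\Gamma_{T-r}f_r\rangle dr, \tag{25}$$
$$|D_t|+\|u\|_{L^2(s,t)}\lesssim(1+\|\Gamma_{T-s}\|)|v|+\int_s^t(1+\|\Gamma_{T-r}\|)|f_r|\,dr. \tag{26}$$
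If (7) holds and $f$ is bounded, then $D_t\to0$ as $t\uparrow T$.

*Proof.* Define $\zeta$ by (24), then $u$ from $\zeta$, then $D$ from $u$. The second identity in (23) gives $S_\tau D_t=Q_\tau^{1/2}\zeta_t$. So these functions solve the system, whose solution is unique.

For (25), insert (24), expand the squares, and use the polarized first identity in (23). That identity and Minkowski's inequality also bound $\|u\|_{L^2}$, which gives (26).

Under (7), with $f$ bounded, $u\in L^2(s,T)$ and $\zeta$ is bounded. So $D_t$ has a limit, and it is zero because $S_\tau D_t=Q_\tau^{1/2}\zeta_t\to0$. ∎

### 5.2. Parts (a) and (b)

Let $Z$ solve (1) with $F=0$ and noise $\bar W$, and put $Y=Z_T\sim\nu_T$. Since $Y-S_{T-s}Z_s=\int_s^TS_{T-r}B\,d\bar W_r$,
$$\langle e,r^Y(s,Z_s)\rangle=\int_s^T\langle V_{r,s}\Gamma_{T-s}e,d\bar W_r\rangle. \tag{27}$$
As in [5], put $W_t=\bar W_t-\int_0^tBr^Y(s,Z_s)\,ds$. By (23) and (27), its increments after time $s$ are uncorrelated with $Y$ and with $\bar W|_{[0,s]}$. All these variables are jointly Gaussian. By Lévy's characterization, $W$ is a cylindrical Wiener process independent of $Y$.

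Let $X$ be the guided process with target $Y$ and noise $W$. Its law is $\bar G=\int G^y\,\nu_T(dy)$. Subtracting the equations for $X$ and $Z$ shows that $X-Z$ solves (6). Hence $X=Z+D$, and
$$dX_t=\big(AX_t+F(t,X_t)-Bu_t\big)dt+B\,d\bar W_t. \tag{28}$$
This is a closed equation in which $Y$ no longer appears. On each $[0,t]$ with $t<T$ its drift is Lipschitz in the past path, so $X$ is adapted to $\bar W$. Moreover, $(G^y)$ is the disintegration of $\bar G$ along the path functional $Y=\lim_{t\uparrow T}(X_t-D_t)$.

By Girsanov's theorem, $P$ and $\bar G$ are equivalent on each $[0,t]$ with $t<T$. An exponential martingale has a positive limit exactly on the event that the quadratic variation of its logarithm is finite. This gives the usual criterion [14, Chapter 7]: $P\ll\bar G$ if and only if $\int_0^T|u|^2<\infty$ $P$-a.s. The same holds with $P$ and $\bar G$ exchanged.

*Part (a).* If condition 2 holds, then $P\ll\bar G$ and $X_T=Y$ $P$-a.s. Disintegrating along $Y$ gives condition 1.

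Conversely, condition 1 implies $P\ll\bar G$, so $\int_0^T|u|^2<\infty$ $P$-a.s. For almost every $y$, both $X_t$ and $X_t-D_t$ tend to $y$ under $P^y$. Hence $D_t\to0$.

*Part (b).* Paths are bounded under $P$. They are also bounded under $\bar G$, by $X=Z+D$, (26), (7) and Gronwall's inequality. By Lemma 8, under both measures $u\in L^2(0,T)$ and $D_t\to0$. So $P\sim\bar G$, with
$$\frac{dP}{d\bar G}=\exp\Big(\int_0^T\langle u,d\bar W\rangle-\tfrac12\|u\|_{L^2}^2\Big).$$

It remains to identify this density. Put $f_s=F(s,X_s)$, and let $u^{(t)}$ be the control in Lemma 8 for the forcing $f1_{[0,t]}$, with $s=0$ and $v=0$. We have $r^Y(s,X_s)=r^Y(s,Z_s)-\Gamma_{T-s}^*\zeta_s$. Apply (27), stochastic Fubini and (24) to the first term, and (25) to the second. This gives
$$\log\Psi^Y_t=\int_0^T\langle u^{(t)},d\bar W\rangle-\tfrac12\|u^{(t)}\|_{L^2(0,T)}^2 .$$
By (26), $u^{(t)}\to u$ in $L^2(0,T)$ almost surely. Hence $\Psi_t^Y\to dP/d\bar G$ in probability, which proves (b).

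### 5.3. Part (c)

Let $P_{s,t}$ denote the transition operators of (1). By (b), their kernels are equivalent to $\nu$.

**Step 1: Harnack bounds.** We use coupling by change of measure [13]. Fix $T'\le T$, $\delta>0$ and $s\le T'-\delta$, and start $X$ from $x$ at time $s$. Solve the system of Lemma 8 with horizon $T'$ and
$$f_r=F(r,X_r+D_r)-F(r,X_r).$$
By (26) and Gronwall's inequality, $\sup|D|+\|u\|_{L^2}\le C_\delta|v|$. Hence $D_{T'}=0$.

The process $X+D$ solves (1) from $x+v$ with noise $W-\int u$. Therefore
$$P_{s,T'}\varphi(x+v)=\mathbb E[\varphi(X_{T'})\mathcal E],\qquad\mathcal E=\exp\Big(\int_s^{T'}\langle u,dW\rangle-\tfrac12\|u\|_{L^2}^2\Big). \tag{29}$$
For $p>1$ and $C=C(p,\delta)$, Hölder's inequality gives
$$\begin{aligned}P_{s,T'}|\varphi|(x+v)&\le e^{C|v|^2}\big(P_{s,T'}|\varphi|^p(x)\big)^{1/p},\\|P_{s,T'}\varphi(x+v)-P_{s,T'}\varphi(x)|&\le C|v|e^{C|v|^2}\big(P_{s,T'}|\varphi|^p(x)\big)^{1/p}.\end{aligned} \tag{30}$$

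**Step 2: bounded terminal data.** Let $\varphi$ be bounded and Borel, and put $g(t,x)=P_{t,T'}\varphi(x)$. By (30), $g$ is Lipschitz in $x$, uniformly for $t$ away from $T'$. It is then jointly continuous for $t<T'$, by the Markov property and continuous dependence on the starting point and time.

Let $O_s$ be the Ornstein–Uhlenbeck semigroup. By the Cameron–Martin formula, $O_s\varphi$ is $C^1$ and $|DO_s\varphi|\le\|\Gamma_s\|(O_s\varphi^2)^{1/2}$. Put $g_s(t,\cdot)=O_sg(t+s,\cdot)$. Then $g_s\to g$ as $s\to0$, the gradient $Dg_s$ is jointly continuous, and
$$(g_s-g_{2s})(t,\cdot)=O_s\big[(P_{t+s,t+2s}-O_s)g(t+2s,\cdot)\big].$$
Since $g$ is Lipschitz, the bracket is bounded by $Cs(1+|x|)$. Hence
$$|D(g_s-g_{2s})|\le Cs\|\Gamma_s\|(1+|x|).$$
By (7) and monotonicity, these bounds are summable over $s=2^{-j}$. Thus $g$ is Fréchet differentiable in $x$, with jointly continuous gradient.

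By martingale representation, $dg(t,X_t)=\langle\xi_t,dW_t\rangle$ for some process $\xi$. For $e\in H$ and almost every $t$,
$$\langle\xi_t,e\rangle=\lim_{s\to0}s^{-1}\,\mathbb E\big[g(t+s,X_{t+s})\langle e,W_{t+s}-W_t\rangle\mid\mathcal F_t\big]\quad\text{in }L^2.$$
Removing the drift $F$ on $[t,t+s]$ changes the right side by a term of order $s^{1/2}$. Gaussian integration by parts then gives the limit $\langle Dg(t,X_t),Be\rangle$. Thus
$$dg(t,X_t)=\langle BDg(t,X_t),dW_t\rangle. \tag{31}$$

**Step 3: densities.** Take $T_n\uparrow T$. Choose positive, jointly measurable densities $k_n(z,\cdot)$ of $P_{T_n,T}(z,\cdot)$ with respect to $\nu$. By (29) and Jensen's inequality, for $1<p\le2$,
$$\int\Big(\frac{k_n(z,y)}{k_n(0,y)}\Big)^pk_n(0,y)\,\nu(dy)\le e^{C_n(p-1)|z|^2}.$$
Solutions have Gaussian tails, by Gronwall's inequality and Fernique's theorem. Choose $p>1$, depending on $n$, so close to $1$ that the right side is integrable against every $P_{t',T_n}(0,dz)$. By Fubini's theorem, for $\nu$-a.e. $y$, the function $\varphi=k_n(\cdot,y)$ satisfies
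$$P_{t',T_n}\varphi^p(0)<\infty\quad\text{for all rational }t'<T_n .$$

Fix such a $y$, and take $1<q'<q<p$. By (30), for rational $t'\le T_n-\delta$,
$$P_{t',T_n}\varphi^q(z)\le C_{t'}e^{C|z|^2},$$
where $C$ does not depend on $t'$. By Fernique's theorem again, there is $\delta'>0$ such that $P_{t,t'}e^{C|\cdot|^2}(x)$ is bounded for $0\le t'-t\le\delta'$ and bounded $x$. Using finitely many $t'$, we find that $P_{t,T_n}\varphi^q(x)$ is bounded for $t\le T_n-2\delta$ and bounded $x$.

On these sets,
$$P_{t,T_n}|\varphi-\varphi\wedge M|^{q'}\le M^{q'-q}P_{t,T_n}\varphi^q\to0$$
uniformly as $M\to\infty$. By (30), the functions $P_{t,T_n}(\varphi\wedge M)$ and their gradients converge uniformly there. So $h_n(t,x)=P_{t,T_n}\varphi(x)$ is positive, has the claimed regularity for $t<T_n$, and satisfies (31).

By the Chapman–Kolmogorov equation and Fubini's theorem, for $\nu$-a.e. $y$,
$$k_n(\cdot,y)=P_{T_n,T_{n+1}}k_{n+1}(\cdot,y)\qquad\nu\text{-a.e.}$$
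Since $P_{t,T_n}(x,\cdot)\ll\nu$, it follows that $h_n=h_{n+1}$ for $t<T_n$ and all $x$. These functions therefore define one version $h$ of the transition density.

For $\nu$-a.e. $y$, the bridge has density $h(t,X_t)/h(0,x_0)$ with respect to $P$ on $[0,t]$. By (31), this is the stochastic exponential of $\int\langle BD_x\log h,dW\rangle$. Girsanov's theorem gives the bridge equation.

### 5.4. Part (d)

Let $Ae_k=-k^2e_k$. As $t\to0$,
$$\|\Gamma_t\|^2=\sup_k\frac{2k^{2+2\beta}}{e^{2k^2t}-1}\asymp t^{-1-\beta}.$$
So (7) holds exactly when $\beta<1$.

Let $\chi\ge0$ be continuous, nonzero and supported in $[1,2]$. Put
$$F(t,x)=\sum_{j\ge1}j^{-1/2}\,\chi\big(4^j(T-t)\big)\,e_{2^j}.$$
The summands have disjoint supports in time and tend to zero, so $F$ is bounded and continuous. It does not depend on $x$.

The law of $X_T$ is a translate of $\nu_T$. For large $j$, the translation has $e_{2^j}$-coefficient $\asymp j^{-1/2}4^{-j}$. Its squared Cameron–Martin norm is therefore comparable to $\sum_jj^{-1}4^{j(\beta-1)}$, which is infinite for $\beta\ge1$. By the Cameron–Martin theorem, $\operatorname{Law}(X_T)\perp\nu$. ∎
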